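\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\cv}{\vec c_3}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MN}{\mathit{MN}}

\begin{document}
\title{Triple Crossing Number of Alternating Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the triple crossing number $c_3$ of every alternating link and of every homogeneous knot, including every positive knot. For such a knot, $c_3$ is the number of crossings in a homogeneous projection minus the largest number of disjoint cuts in its Seifert graph. The proof uses a lower bound from the HOMFLYPT polynomial that holds for all links. We also obtain the sharp upper bound on $c_3$ in terms of crossing number and braid index, and we show that $c_3(K)\le c(K)-3$ for all nontrivial knots outside an explicit list. Finally, we prove that a knot with $c_3(K)=2g(K)$ is fibered, which settles a conjecture of Jab\l onowski.
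\end{abstract}
\maketitle

\section{Introduction}

The crossing number $c(L)$ of an alternating link can be read from any reduced alternating projection \cite{Kau,Mu,Th}. This paper gives the corresponding result for projections in which three strands meet at every crossing, one on top, one in the middle and one on the bottom. The least number of crossings in such a projection of $L$ is the triple crossing number $c_3(L)$. Adams \cite{Ad} produced these projections from ordinary ones by \emph{folding} along a collection of disjoint circles that covers the crossings, saving one crossing for each circle. He proved that $c(K)/3\le c_3(K)\le c(K)-1$ for a nontrivial knot, that $c_3(K)\le c(K)-2$ unless $K$ is a 2-braid knot, and that $c_3(K)\ge c(K)/2$ if $K$ is alternating.

In Section 2, we find the best way to fold a given oriented projection $D$. It saves $\nu(G)$ crossings, where $\nu(G)$ is the largest number of pairwise disjoint cuts in the Seifert graph $G$. It follows that a nontrivial knot of braid index $\beta(K)$ satisfies
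\[
c_3(K)\le c(K)-\lceil \beta(K)/2\rceil .
\]

In Section 3, we bound $c_3$ from below using the HOMFLYPT polynomial, and we find exactly when this bound agrees with the count obtained by folding. This gives our main result. If $D$ is a homogeneous projection of a knot $K$, for instance an alternating or a positive one, then
\[
c_3(K)=c(D)-\nu(G).
\]
Likewise, for every alternating link, the best folding of any connected alternating projection realizes $c_3$. As consequences, $c_3$ is additive under composition for these knots and links, it can be computed in polynomial time from a homogeneous knot projection, and it has a closed formula for 2-bridge knots.

In Section 4, we show that the upper bound above is attained for every braid index, and we list the knots with $c_3(K)=c(K)-2$. They are the homogeneous closed 3-braids of braid index 3 and one family of pretzel knots. Apart from these and the 2-braid knots, every nontrivial knot has $c_3(K)\le c(K)-3$.

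In Section 5, we prove that every knot satisfies $c_3(K)\ge 2g(K)+\frac12\MN(K)$, where $g$ is the genus and $\MN$ is the Morse--Novikov number. This implies the conjecture of \cite{J2} that $c_3(K)$ exceeds the breadth of the Alexander polynomial whenever that polynomial is not monic. In Section 6, we transfer the lower bounds to $n$-crossing projections for odd $n$.

Exact values of $c_3$ were previously known for special families. Adams \cite{Ad} used the bracket polynomial to treat alternating links whose crossings, with at most three exceptions, pair off along bigons. Nishida \cite{Ni} proved $c_3\ge\beta-1$. Jab\l onowski \cite{J1} proved that $c_3(K)$ is at least twice the canonical genus, and used this to compute $c_3$ for torus knots, among others. The prime knots with $c_3\le5$ are tabulated in \cite{JT,J2}. The relation between orientations and covering circles comes from Adams, Hoste and Palmer \cite{AHP}. The use of triple crossings in HOMFLYPT skein theory goes back to Jones \cite{Jo} and D.~Thurston \cite{DT}, and our skein induction is modelled on those of Morton \cite{Mo} and Franks and Williams \cite{FW}. To evaluate the resulting bound, we rely on work of K\'alm\'an with Murakami, Postnikov and T\'othm\'er\'esz \cite{KM,KP,KT}.

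\section{Folding and cuts in the Seifert graph}

Projections lie in $S^2$ and include the heights of the strands at each crossing. An oriented triple crossing projection is \emph{natural} if the six ends at each crossing point alternately in and out. Every triple crossing projection has a natural orientation, namely the boundary orientation of the black faces in a checkerboard coloring \cite{AHP}. For an oriented link $L$, let $\cv(L)$ be the least number of crossings in a natural projection of $L$. Then $c_3(L)$ is the minimum of $\cv$ over the orientations of $L$. Reversing all components does not change $\cv$, so $c_3=\cv$ for knots.

Perturb a crossing of a natural projection into three double crossings. The top--middle and middle--bottom crossings have the same sign $\epsilon$, and the top--bottom crossing has sign $-\epsilon$. We call their sum $\epsilon$ the \emph{sign} of the triple crossing.

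Now let $D$ be an oriented double crossing projection with $c(D)$ crossings, of which $c_+$ are positive and $c_-$ are negative. Its \emph{Seifert graph} $G$ has a vertex for each of the $s(D)$ Seifert circles and an edge for each crossing. It is bipartite, and it is connected if $D$ is. Let $G_+$ and $G_-$ be the subgraphs consisting of all the vertices and of the positive or negative edges, respectively.

\begin{defn}
For a set $X$ of vertices of a graph $G$, let $\partial X$ be the set of edges with exactly one end in $X$. A \emph{cut} is a nonempty set of this form. We write $\nu(G)$ for the largest number of pairwise disjoint cuts in $G$.
\end{defn}

Every cut is a disjoint union of minimal cuts, and the minimal cuts of $G$ are those of its blocks. Hence $\nu$ is additive over blocks, and so also over components.

We always view a double crossing so that its strands run from southwest to northeast and from southeast to northwest. The crossing is positive if the first strand is on top. It has north, south, east and west corners, and Seifert's smoothing joins the north corner to the south corner.

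\begin{defn}
An \emph{oriented covering collection} for $D$ is a set $\CC$ of disjoint oriented circles, each meeting $D$ in a nonempty set of crossings and nowhere else, such that every crossing lies on a circle that passes through it from north to south.
\end{defn}

These are the crossing covering collections of \cite{Ad} that are compatible with the orientation in the sense of \cite{AHP}. A circle of $\CC$ is disjoint from the Seifert circles and divides them into two sets, so the crossings on it form a cut of $G$. Thus $|\CC|\le\nu(G)$. The next lemma is Adams's folding, with the signs recorded.

\begin{lemma}\label{fold}
Let $\CC$ be an oriented covering collection for a projection $D$ of $L$, and choose one crossing on each circle. Then $L$ has a natural projection whose crossings correspond, with the same signs, to the crossings of $D$ that were not chosen.
\end{lemma}

\begin{proof}
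Let $x$ be the chosen crossing on the circle $C$. Delete a short piece of the overstrand at $x$. Replace it by an arc that enters the south corner of $x$, follows $C$ above the rest of the link, and rejoins the overstrand from the north corner. One embedded overpass has been replaced by another with the same ends, so the oriented link is unchanged.

The crossing $x$ disappears. Every other crossing on $C$ gains a top strand running from north to south, so its six ends alternate in and out. The new strand crosses the two old ones with opposite signs, so the triple crossing has the sign of the old crossing. The circles are disjoint, so we can do this for each in turn.
\end{proof}

\begin{lemma}\label{circles}
If $D$ is connected, it has an oriented covering collection with $\nu(G)$ circles.
\end{lemma}

\begin{proof}
Put $\nu=\nu(G)$, and choose disjoint cuts $\partial X_1,\dots,\partial X_\nu$ with $\sum|X_i|^2$ as large as possible. Since $G$ is bipartite, its whole edge set has the form $\partial X$. Sets of this form are closed under symmetric difference, so any edges missed by our cuts would form a further cut. Hence every crossing lies in exactly one $\partial X_i$, and we label it $i$.

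Say that $X$ and $Y$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and the complement of $X\cup Y$ are all nonempty. Suppose that two of our sets $X$ and $Y$ cross. As $\partial X$ and $\partial Y$ are disjoint, no edge joins $X\setminus Y$ to $Y\setminus X$, and none joins $X\cap Y$ to the complement of $X\cup Y$. So $\partial(X\cap Y)$ and $\partial(X\cup Y)$ partition $\partial X\cup\partial Y$. Both are nonempty because $G$ is connected. Replacing $X,Y$ by $X\cap Y,X\cup Y$ increases the sum of squares, a contradiction. Thus no two of the $X_i$ cross.

Each face of $D$ is a disk. Travel around its boundary. At an east or west corner, we stay on the same Seifert circle. At a north or south corner, we move along an edge of $G$ to another Seifert circle, and the orientation of $D$ reverses relative to our direction of travel. So the north and south corners alternate, and they trace a closed walk in $G$. Record their labels as a word. Each label occurs an even number of times.

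If the word is nonempty, take two equal letters $i$ that are as close together as possible. A letter $j$ between them would occur there exactly once. The walk would then visit all four sets determined by $X_i$ and $X_j$, and these two sets would cross. So the two letters are adjacent. Join the two corners by an arc in the face, oriented from the south corner to the north corner, and delete the two letters. This removes a backtracking step from the closed walk in $\{0,1\}^\nu$ that records membership in the $X_i$, and the remaining corners still alternate. We can therefore repeat the argument until all the north and south corners of the face are paired by disjoint arcs.

The arcs from all the faces join up into an oriented covering collection. Each circle carries a single label and every label is used, so there are at least $\nu$ circles, and hence exactly $\nu$.
\end{proof}

\begin{thm}\label{upper}
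If $D$ is a connected projection of an oriented link $L$, then $\cv(L)\le c(D)-\nu(G)$. If $L$ is nontrivial and nonsplit, with braid index $\beta(L)$, then
\[
\cv(L)\le c(L)-\lceil\beta(L)/2\rceil .
\]
\end{thm}

\begin{proof}
The first statement follows from Lemmas \ref{fold} and \ref{circles}. For the second, take $D$ with $c(L)$ crossings. The cuts $\partial\{u\}$, for $u$ in the larger color class of $G$, are disjoint. So $\nu(G)\ge\lceil s(D)/2\rceil$, and $s(D)\ge\beta(L)$ by \cite{Ya}.
\end{proof}

\section{Triple crossing number and the HOMFLYPT polynomial}

The HOMFLYPT polynomial $P(L)\in\mathbb Z[v^{\pm1},z^{\pm1}]$ is determined by $P(\text{unknot})=1$ and
\begin{equation}\label{skein}
v^{-1}P(L_+)-vP(L_-)=zP(L_0).
\end{equation}
The $r$-component unlink has polynomial $\delta^{r-1}$, where $\delta=(v^{-1}-v)/z$. For a nonzero Laurent polynomial $f$, define
\[
d_\pm(f)=\max\{\,j\pm i : v^iz^j\text{ occurs in }f\,\}.
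\]
These degrees are additive under multiplication, and $d_\pm(\delta)=0$. We write $d_\pm(L)$ for $d_\pm(P(L))$, and put
\[
h(L)=\tfrac12\bigl(d_+(L)+d_-(L)\bigr).
\]
Taking the mirror image interchanges $d_+$ and $d_-$.

\begin{thm}\label{lower}
If $L$ has a natural projection with $n_+$ positive and $n_-$ negative triple crossings, then $d_+(L)\le2n_+$ and $d_-(L)\le 2n_-$. Hence $\cv(L)\ge h(L)$.
\end{thm}

\begin{proof}
By mirror symmetry it suffices to treat $d_+$. We induct on the number of crossings. If there are none, $L$ is an unlink and $d_+(L)=0$.

At one crossing, take two strands of adjacent heights. After the third strand is pushed slightly aside, exchanging their heights is an ordinary crossing change. Let $T_+$ and $T_-$ be the natural projections in which this double crossing is positive and negative. The triple crossing is then positive in $T_+$ and negative in $T_-$.

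Now smooth the double crossing. Since the six ends alternate, each of the two resulting arcs has both of its ends on the same side of the third strand. That strand lies above both arcs or below both, so it slides into the gap between them. We obtain a natural projection $T_0$ in which this triple crossing is gone and the others are unchanged.

Let $p$ be the number of positive crossings of $T_0$. Then $T_-$ has $p$ positive crossings and $T_+$ has $p+1$. By \eqref{skein},
\[
P(T_+)=v^2P(T_-)+vzP(T_0),
\]
and $d_+(vzP(T_0))\le 2p+2$ by induction. Therefore $d_+(T_+)\le2p+2$ if and only if $d_+(T_-)\le2p$. In other words, the inequality we want holds for $T_+$ exactly when it holds for $T_-$.

Such exchanges let us put the strands at each crossing in any order. Order the components, choose a basepoint on each, and at every crossing place the strands from top to bottom in the order in which they are traversed. The result is an unlink. It has $d_+=0$, so it satisfies the inequality.
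\end{proof}

For a knot $K$, only nonnegative powers of $z$ occur in $P(K)$. So the $v$-span of $P(K)$ and the span of the Jones polynomial are both at most $2h(K)$, and $\deg_zP(K)\le h(K)$. In particular, for knots Theorem \ref{lower} contains the bound $\operatorname{span}\langle K\rangle\le8c_3(K)$ of \cite{Ad}.

Given an oriented covering collection, let $m_+$ be the number of its circles that contain a positive crossing, and define $m_-$ similarly.

\begin{corollary}\label{signed}
If a projection $D$ of $L$, connected or not, has an oriented covering collection, then $d_+(L)\le2(c_+-m_+)$ and $d_-(L)\le2(c_--m_-)$.
\end{corollary}

\begin{proof}
In Lemma \ref{fold}, choose a positive crossing on every circle that has one, and apply Theorem \ref{lower}. For $d_-$, choose negative crossings instead.
\end{proof}

To show that these bounds are attained, we need three known results. Let $D$ be a connected projection with $c\ge1$ crossings, all positive, and with $s$ Seifert circles. Direct the edges of $G$ from one color class to the other. A cut $\partial X$ is \emph{directed} if its edges all leave $X$ or all enter $X$. Let $\tau(G)$ be the least size of a set of edges that meets every directed cut. Let $I_G$ be K\'alm\'an's interior polynomial, which by \cite{KP} is the $h^*$-polynomial of the root polytope of $G$.

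\begin{enumerate}
\item[(a)] The coefficient of $z^{c-s+1}$ in $P(D)$ is $v^{c-s+1}I_G(v^2)$. This follows from \cite{KM,KP,MP}, and it is the case of \cite[Theorem 1.1]{Kato} with no negative edges.
\item[(b)] The degree of $I_G$ is $s-1-\tau(G)$ \cite[Theorem 1.1]{KT}.
\item[(c)] The largest number of disjoint directed cuts is $\tau(G)$ \cite{LY}. In particular, $\tau(G)\le\nu(G)$.
\end{enumerate}

\begin{lemma}\label{positive}
If $D$ is a projection of $L$ with no negative crossings, connected or not, then $d_+(L)=2(c(D)-\nu(G))$.
\end{lemma}

\begin{proof}
The polynomial of $D$ is a power of $\delta$ times the product of the polynomials of its connected pieces. So both sides are additive over the pieces. Both vanish for a circle with no crossings, so we may assume that $D$ is connected and $c\ge1$. By (a) and (b), $P(L)$ contains the monomial $v^iz^j$ with $j=c-s+1$ and $i=j+2(s-1-\tau(G))$. By (c),
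\[
d_+(L)\ge 2(c-\tau(G))\ge2(c-\nu(G)).
\]
Lemma \ref{circles} and Corollary \ref{signed} give $d_+(L)\le2(c-\nu(G))$.
\end{proof}

The proof also shows that $\nu(G)=\tau(G)$ for every connected Seifert graph (compare \cite{FST}). We can now prove the main theorem.

\begin{thm}\label{main}
Let $D$ be a connected projection of an oriented link $L$. Then
\[
h(L)\le\cv(L)\le c(D)-\nu(G),
\]
and all three quantities are equal if and only if
\begin{equation}\label{cond}
\nu(G)=\nu(G_+)+\nu(G_-).
\end{equation}
In that case, every natural projection of $L$ with $\cv(L)$ crossings has exactly $c_+-\nu(G_+)$ positive and $c_--\nu(G_-)$ negative crossings.
\end{thm}

\begin{proof}
The inequalities are Theorems \ref{upper} and \ref{lower}. Fix an oriented covering collection $\CC$ with $\nu(G)$ circles. Call $\CC$ \emph{pure} if no circle contains crossings of both signs. The positive crossings on a circle, if there are any, form a cut of $G_+$, and similarly for $G_-$. Hence
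\begin{equation}\label{chain}
m_\pm\le\nu(G_\pm)\qquad\text{and}\qquad \nu(G)\le m_++m_-,
\end{equation}
and the last inequality is an equality exactly when $\CC$ is pure.

We claim that if $\CC$ is pure, then
\begin{equation}\label{claim}
d_\pm(L)=2(c_\pm-m_\pm)\quad\text{if and only if}\quad m_\pm=\nu(G_\pm).
\end{equation}
By symmetry, take the plus sign, and put $N=2(c_+-m_+)$. Suppose that $x$ is a negative crossing. Let $D'$ and $D''$ be obtained by changing $x$ and by smoothing $x$. Then $\CC$ is an oriented covering collection for $D'$. It is also one for $D''$, once we discard the circle through $x$ if that circle has no other crossing.

The circle through $x$ had no positive crossing, so in $D'$ both $c_+$ and $m_+$ have increased by one. In $D''$ both are unchanged. By Corollary \ref{signed}, each of $D$, $D'$ and $D''$ has $d_+\le N$. In the relation
\[
P(D)=v^{-2}P(D')-v^{-1}zP(D''),
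\]
the first term on the right has $d_+\le N-2$, while $d_+(v^{-1}z)=0$. So $d_+(D)=N$ if and only if $d_+(D'')=N$. The collection for $D''$ is still pure, so we can continue until all negative crossings are smoothed. The final projection is positive and has Seifert graph $G_+$. By Lemma \ref{positive}, it has $d_+=2(c_+-\nu(G_+))$. This proves \eqref{claim}.

Suppose that \eqref{cond} holds. Then \eqref{chain} shows that $\CC$ is pure and $m_\pm=\nu(G_\pm)$. By \eqref{claim}, $d_\pm(L)=2(c_\pm-\nu(G_\pm))$, so $h(L)=c(D)-\nu(G)$. By Theorem \ref{lower}, every natural projection has $n_\pm\ge c_\pm-\nu(G_\pm)$, and in a minimal one both inequalities must be equalities.

Conversely, suppose that $h(L)=c(D)-\nu(G)$. Corollary \ref{signed} and \eqref{chain} give
\[
h(L)\le c(D)-m_+-m_-\le c(D)-\nu(G),
\]
so equality holds throughout. Thus $\CC$ is pure and $d_\pm(L)=2(c_\pm-m_\pm)$. Now \eqref{claim} gives $m_\pm=\nu(G_\pm)$, and \eqref{cond} follows.
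\end{proof}

An oriented projection is \emph{homogeneous} if, in each block of $G$, all edges have the same sign. Positive projections are homogeneous, and so is an alternating projection with any orientation \cite{Cr}. Since $\nu$ is additive over blocks, homogeneous projections satisfy \eqref{cond}.

\begin{corollary}\label{homog}
If $D$ is a connected homogeneous projection of an oriented link $L$, then $\cv(L)=c(D)-\nu(G)=h(L)$. In particular, this number is $c_3(L)$ when $L$ is a knot.
\end{corollary}

Making all the crossings positive does not change the underlying graph $G$, so $\nu(G)=\tau(G)$, and $\tau(G)$ can be computed in polynomial time \cite{Fr}. So the triple crossing number of a knot can be computed in polynomial time from any homogeneous projection.

For unoriented links, let $\mu(D)$ be the largest number of circles in a crossing covering collection in the sense of \cite{Ad}. Here every circle meets at least one crossing, and it may pass through a crossing by either pair of opposite corners.

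\begin{corollary}\label{alt}
If $D$ is any connected alternating projection of a link $L$, then $c_3(L)=c(D)-\mu(D)$.
\end{corollary}

\begin{proof}
Folding gives $c_3(L)\le c(D)-\mu(D)$ \cite{Ad}. Orient $L$ so that $\cv(L)=c_3(L)$. Then $c_3(L)=c(D)-\nu(G)$ by Corollary \ref{homog}, and $\nu(G)\le\mu(D)$ by Lemma \ref{circles}.
\end{proof}

\begin{corollary}
Triple crossing number is additive under composition and split union for homogeneous knots and for alternating links.
\end{corollary}

\begin{proof}
Natural projections can be placed side by side or joined by a band without creating crossings, so $\cv$ is subadditive under both operations. The invariant $h$ is additive, because $P$ is multiplicative up to a factor of $\delta$. Hence $\cv$ is additive for links with $\cv=h$, and the resulting link again has $\cv=h$. This applies to homogeneous knots and to all orientations of alternating links. Now minimize over orientations. In a composition, any choice of orientations on the factors can be realized after completely reversing one factor, which does not change its value of $\cv$.
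\end{proof}

\begin{example}
Every 2-bridge knot $K$ has a continued fraction $[2a_1,\dots,2a_{2g}]$ with nonzero even entries. In the corresponding projection, the strands in each twist region are antiparallel. The blocks of $G$ are cycles of lengths $2|a_i|$, each of one sign. A cycle of length $2a$ has $\nu=a$, so
\[
c_3(K)=|a_1|+\dots+|a_{2g}|.
\]
For instance, $c_3(7_3)=5$, in agreement with \cite{JT}, and $c_3(9_3)=7$, which was left open in \cite{J2}.
\end{example}

\begin{example}
Condition \eqref{cond} is weaker than homogeneity. Orient the pretzel projection $(2,2,-2,-2)$ so that each column is antiparallel. Then $G$ is the single block $K_{2,4}$, with $\nu(G)=4$ and $\nu(G_\pm)=2$. So $\cv=4$.
\end{example}

Neither formula in Corollary \ref{homog} extends to all knots. Infinitely many knots share one HOMFLYPT polynomial \cite{Kan}, while only finitely many have a given $c_3$. So $c_3-h$ is unbounded. On the other hand, every projection of $K$ has $c(D)-\nu(G)\ge c(K)/2$, because cuts with one edge are nugatory crossings and all other cuts have at least two edges. Yet the 12-crossing knot $12n_{462}$ has $c_3=4$ \cite{JT}.

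\section{Knots with large triple crossing number}

We first show that the bound in Theorem \ref{upper} cannot be improved for any braid index.

\begin{example}
Let $q\ge3$ be odd, and let $K$ be the pretzel knot $(2,q,\dots,q)$ with $2m$ columns. The standard projection is reduced and alternating. Its Seifert graph is a cycle of length $2m$ with every edge replaced by at least two parallel edges, so $\nu=m$ and $c_3(K)=c(K)-m$. If no two Seifert circles of a reduced alternating projection are joined by exactly one crossing, then the braid index equals the number of Seifert circles \cite{DHL}. Hence $\beta(K)=2m$. Composing with a trefoil gives $\beta=2m+1$ and $c_3=c-(m+1)$ in the same way.
\end{example}

Let $D$ be connected, and let $S$ be a Seifert circle that is not a cut vertex of $G$. All crossings at $S$ lie on one side of it, and the other side is a face of $D$. A parallel copy $C_S$ of $S$, oriented oppositely, passes through exactly these crossings, from north to south.

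\begin{lemma}\label{bridge}
Suppose that $C_S$ belongs to an oriented covering collection $\CC$ for a projection $D$ of $L$, and that it contains crossings of both signs. Then $\cv(L)\le c(D)-|\CC|-1$.
\end{lemma}

\begin{proof}
Reversing all orientations if necessary, assume that the face bounded by $S$ lies to its left. Some edge of $D$ along $S$ runs from a negative crossing $x$ to a positive crossing $y$. It leaves $x$ to the northwest and enters $y$ from the southwest, so it lies on the overstrand at both. We thus have an overpass that begins southeast of $x$ and ends northeast of $y$.

Replace it by an overpass that enters the south corner of $x$, follows $C_S$ to the north corner of $y$, and ends as before. Both $x$ and $y$ disappear, and the other crossings on $C_S$ become triple crossings with alternating ends. Fold the remaining circles as in Lemma \ref{fold}.
\end{proof}

Call a braid word \emph{homogeneous} if each generator occurs in it with only one sign.

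\begin{thm}\label{classify}
Let $L$ be a nontrivial nonsplit oriented link.
\begin{enumerate}
\item $\cv(L)=c(L)-1$ if and only if $\beta(L)=2$.
\item $\cv(L)=c(L)-2$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\beta(L)=3$ and $L$ is the closure of a homogeneous 3-braid word;
\item[(ii)] up to mirror image, $L$ is a pretzel link $(p_1,p_2,p_3,p_4)$ with all $p_i\ge1$, oriented so that the Seifert circles bound the four regions between the columns.
\end{enumerate}
\item In all other cases, $\cv(L)\le c(L)-3$.
\end{enumerate}
\end{thm}

The knots in (ii) are those with exactly one $p_i$ even. For knots, part (1) already follows from \cite{Ad} and \cite{J1}.

\begin{proof}
The standard projection of a 2-braid link is reduced and alternating, with $\nu=1$. So $\cv=c-1$ by Corollary \ref{homog}. If $\beta(L)\ge3$, then $\cv(L)\le c(L)-2$ by Theorem \ref{upper}. This proves (1), and (3) will follow from (2).

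In case (i), the closed braid $D$ is homogeneous with $\nu=2$. So $\cv(L)=c(D)-2\ge c(L)-2$, and equality holds since $\beta(L)=3$. In case (ii), the projection is reduced and alternating, and $G$ is a 4-cycle with multiple edges. So $\nu=2$ and $\cv(L)=c(L)-2$.

Conversely, suppose that $\cv(L)=c(L)-2$, and let $D$ have $c(L)$ crossings. By (1), $s(D)\ge\beta(L)\ge3$. By Theorem \ref{upper}, $\nu(G)\le2$, so each color class of $G$ has at most two vertices. Ignoring multiple edges, $G$ is therefore a path with two or three edges, or a 4-cycle. A path with three edges has $\nu=3$, so it does not occur.

Suppose that $G$ is a path $S_1S_2S_3$. Then $\beta(L)=3$, and $\{C_{S_1},C_{S_3}\}$ is an oriented covering collection. By Lemma \ref{bridge}, the crossings at $S_1$ all have one sign, as do those at $S_3$. If $S_1$ and $S_3$ lie on opposite sides of $S_2$, then $D$ is the closure of a homogeneous 3-braid word. If they lie on the same side, then $S_3$ lies between two consecutive crossings joining $S_1$ to $S_2$. So $L$ is a composition of two 2-braid links, and it is the closure of a word $\sigma_1^a\sigma_2^b$. In both cases (i) holds.

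Suppose that $G$ is a cycle $S_1S_2S_3S_4$. There are no cut vertices, so every $S_i$ bounds a face. Both $\{C_{S_1},C_{S_3}\}$ and $\{C_{S_2},C_{S_4}\}$ are oriented covering collections. By Lemma \ref{bridge}, the crossings at each $S_i$ have one sign, and hence all crossings of $D$ have the same sign. The crossings between $S_i$ and $S_{i+1}$ form a single column, since the other two circles are adjacent and so lie in the same gap between these crossings. Thus (ii) holds.
\end{proof}

\section{Triple crossing number and fibered knots}

For an oriented link $L$, let $\chi(L)$ be the largest Euler characteristic of a Seifert surface with no closed components. The \emph{Morse--Novikov number} $\MN(L)$ is the least number of critical points of a Morse map $S^3-L\to S^1$ that is given by the meridional angle near $L$ \cite{PRW}. It is zero exactly when $L$ is fibered.

We use some standard language of sutured manifolds (compare \cite{Ga,Go}). Suppose that curves $\gamma$ divide the boundary of a compact 3-manifold $V$ into a black part and a white part. Thicken $\gamma$ to annuli $\gamma\times[0,1]$. Consider Morse functions $V\to[0,1]$ that equal $0$ on the black part, $1$ on the white part and the second coordinate on the annuli, and that have all their critical points in the interior. Let $m(V,\gamma)$ be the least number of critical points of such a function.

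\begin{lemma}\label{sutured}
If cutting $V$ along disjoint disks, each meeting $\gamma$ in two points, yields a ball with $l\ge1$ curves on its boundary, then $m(V,\gamma)\le l-1$.
\end{lemma}

\begin{proof}
We recover $V$ from the ball by attaching products $(\text{band})\times[0,1]$ along the annuli. A function extends over these with no new critical points, so we may assume that $V$ is the ball. Take $l$ disjoint disks bounded by the curves as the level set at $1/2$. They cut $V$ into $l+1$ balls. One of these that meets $d$ disks is obtained from a collar on those disks by attaching $d-1$ one-handles, so it requires $d-1$ critical points. The total is $2l-(l+1)=l-1$.
\end{proof}

\begin{thm}\label{MN}
Every nonsplit oriented link $L$ satisfies
\[
\cv(L)\ge1-\chi(L)+\tfrac12\MN(L).
\]
\end{thm}

\begin{proof}
Take a natural projection with $n=\cv(L)$ crossings. It is connected, and the boundary of each face is coherently oriented. Color the faces to the left of $L$ black and those to the right white. As in \cite{Ad}, the \emph{B-split} of a crossing keeps the bottom strand and replaces the other two by a U-turn on each side of it. The \emph{T-split} does the same, keeping the top strand. Both respect the orientation and the coloring. Let $s_B$ and $s_T$ be the systems of circles obtained by taking the B-split, or the T-split, at every crossing. Say that they have $l$ and $k$ circles, respectively.

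Near a crossing, use coordinates $(x,y,t)$ in which the projection sphere is $t=0$ and the bottom strand is the $y$-axis. The top and middle strands are antiparallel, and we can realize them as the two edges of a band that arches over the $y$-axis. The core of the band lies in the plane $y=0$. The band makes a half twist, so that at its summit the top strand is directly above the middle strand. Thus $L$ is obtained from $s_B$ by attaching $n$ such bands, compatibly with the orientations. Cap off $s_B$ with disjoint disks below the sphere. Together with the bands, these form a Seifert surface with Euler characteristic $l-n$. By the symmetric construction for $s_T$,
\begin{equation}\label{kl}
k\le n+\chi(L)\qquad\text{and}\qquad l\le n+\chi(L).
\end{equation}

Now thicken each band to a one-handle that has the edges of the band on its boundary. Let $V_-$ be the union of these handles with the ball below the sphere, and let $V_+$ be the closure of its complement. Then $L$ lies on the surface $\Sigma=\partial V_-=\partial V_+$. The two antiparallel arcs of $L$ on a handle divide its side into two rectangles, one to the left of both arcs and one to the right of both. So the coloring extends, and $L$ divides $\Sigma$ into a black part and a white part.

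The meridian disk of each handle meets $L$ twice. Cutting $V_-$ along these disks gives a ball with the curves $s_B$. By Lemma \ref{sutured}, $m(V_-,L)\le l-1$.

Under each handle, the plane $y=0$ contains a disk in $V_+$. Its boundary runs along the underside of the handle and back along the sphere. It meets the middle strand once and the bottom strand once, and it misses the top strand. Each of these disks cancels its handle, so cutting $V_+$ along them gives a ball. The cut leaves the top strand intact and joins the middle strand to the bottom strand on each side of the disk. This is the T-split, so the curves on the ball are $s_T$. Hence $m(V_+,L)\le k-1$.

Let $f_\pm$ be functions on $V_\pm$ that realize these bounds. The functions $\pi f_-$ and $-\pi f_+$ agree modulo $2\pi$ on the black and white parts of $\Sigma$. After smoothing, they define a Morse map $S^3-L\to S^1$ with the required form near $L$. So by \eqref{kl},
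\[
\MN(L)\le k+l-2\le2\bigl(n+\chi(L)-1\bigr).\qedhere
\]
\end{proof}

The last statement of the following corollary is Conjecture 1.1 of \cite{J2}.

\begin{corollary}
Every knot satisfies $c_3(K)\ge2g(K)+\frac12\MN(K)$. If $c_3(K)=2g(K)$, then $K$ is fibered. If the Alexander polynomial $\Delta_K$ is not monic, then $c_3(K)>\operatorname{breadth}\Delta_K$.
\end{corollary}

\begin{proof}
For a knot, $1-\chi(K)=2g(K)$, which gives the first two statements. If $\Delta_K$ is not monic, then $K$ is not fibered. So $c_3(K)>2g(K)\ge\operatorname{breadth}\Delta_K$.
\end{proof}

\section{$n$-crossing projections}

Let $c_n(L)$ be the least number of crossings in a projection of $L$ in which exactly $n$ strands pass through each crossing. Guha \cite{Gu} proved that $c_{2k+1}(K)\ge2g(K)/k^2$ for a knot $K$. In fact, every lower bound on $c_3$ carries over with the same factor. The triple crossing pictures used below are of the kind studied in \cite{DT}.

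\begin{thm}
For every link $L$ and every $k\ge1$, $c_3(L)\le k^2c_{2k+1}(L)$. In particular, every knot satisfies
\[
c_{2k+1}(K)\ge\frac1{k^2}\max\bigl\{h(K),\ 2g(K)+\tfrac12\MN(K)\bigr\}.
\]
\end{thm}

\begin{proof}
We first show that $2k+1$ diameters of a disk can be redrawn, with the same ends, as embedded arcs that meet only in $k^2$ triple points. This is clear for $k=1$. For larger $k$, set aside two neighboring diameters, and draw the others in a smaller disk with $(k-1)^2$ triple points. Run the two remaining arcs side by side near the boundary, past one end of each of the other $2k-1$ arcs. Let them cross each other exactly where they pass each of these arcs. They exchange places an odd number of times, so they arrive at the correct ends. This gives $(k-1)^2+2k-1=k^2$ triple points.

At a $(2k+1)$-crossing, each strand may be taken to lie in its own horizontal disk. Redrawing it as an embedded arc in that disk does not change the link. So each $(2k+1)$-crossing can be replaced by $k^2$ triple crossings. Now apply Theorems \ref{lower} and \ref{MN}.
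\end{proof}

\end{document}
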